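\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{main}{Main Theorem}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}

\title[Three primes from a Sidon set]{A Sidon set of primes suffices for the three-primes theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
By a theorem of Helfgott, each odd $n>5$ is a sum of three primes. We show that these primes can be drawn from one fixed set in which, with finitely many exceptions, all sums of two elements are different. The set has $O((x\log x)^{1/3})$ elements up to $x$, and none of them can be removed. The finitely many exceptions are unavoidable.

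The proof rests on a general theorem: any set that represents integers as sums of three elements in sufficiently many ways has a Sidon subset that still represents all but finitely many of them.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Results}
A subset of an abelian group is a \emph{Sidon set} if $a+b=c+d$, with all four terms in the set, forces $\{a,b\}=\{c,d\}$. We say that a set \emph{represents} $n$ if $n$ is a sum of three of its elements, not necessarily distinct.

Helfgott \cite{Hel} proved that the primes represent every odd $n>5$. The primes are very far from being a Sidon set: a typical even $n$ is a sum of two of them in $n^{1-o(1)}$ ways. We prove that essentially none of this repetition is needed.

\begin{main}
There is a set $A$ of primes with the following properties.
\begin{enumerate}
\item[(a)] Every odd integer $n>5$ is a sum of three elements of $A$.
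\item[(b)] All but finitely many integers have at most one expression $a+a'$ with $a\le a'$ in $A$.
\item[(c)] The set $A$ has $O((x\log x)^{1/3})$ elements up to $x$.
\item[(d)] For each $a\in A$, infinitely many odd integers are not sums of three elements of $A\setminus\{a\}$.
\end{enumerate}
\end{main}

One would like to have no exceptions in (b). That statement is false: every Sidon set of primes fails to represent some odd number between $7$ and $95$ (Appendix~\ref{sec:small}). We can, however, move the finitely many exceptions from (b) to (a), and do so for infinitely many disjoint sets at once.

\begin{thm}\label{thm:partition}
The primes can be partitioned into Sidon sets, each of which represents every sufficiently large odd integer.
\end{thm}

Both results come from a theorem in which primes play no role. Say that $A\subset\N$ has \emph{property \textup{(S)}} if there is no solution to
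\begin{equation}\label{eq:S}
a+b=c+d,\qquad a>c\ge d>b,\qquad a\in A,\qquad b,c,d\in A\cup[1,\sqrt a]
\end{equation}
in integers. Any non-trivial solution of $a+b=c+d$ can be ordered in this way, so such a set is a Sidon set. The interval $[1,\sqrt a]$ will allow us to add small primes afterwards. Throughout, $\kappa=1/1000$.

\begin{thm}\label{thm:general}
Let $w:\N\to[0,\infty)$ satisfy $w(x)\ll x^{-2/3+\kappa}$, and put
\[
R(n)=\sum_{\substack{x_1+x_2+x_3=n\\ x_1,x_2,x_3\ge n^{1-\kappa}}}w(x_1)w(x_2)w(x_3).
\]
There is a set $A\subset\{x:w(x)>0\}$ with property \textup{(S)} such that
\begin{equation}\label{eq:size}
|A\cap[1,X]|\ll\sum_{x\le 2X}w(x)+(\log X)^3\qquad(X\ge2),
\end{equation}
and such that, for every sufficiently large $n$ with $R(n)\ge50\log n$, at least $R(n)/6$ pairwise disjoint three-element subsets of $A\cap[\sqrt n,n]$ have sum $n$.
\end{thm}

Up to constants, these are the size and the number of representations that one would get by choosing each $x$ independently with probability $w(x)$.

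\begin{cor}\label{cor:sets}
Every $E\subset\N$ has a subset $A$ with property \textup{(S)} such that the following holds. If $n$ is sufficiently large and at least $n^{2-1/2000}$ triples in $E^3$ have sum $n$, then $A\cap[\sqrt n,n]$ represents $n$.
\end{cor}

All these results are unconditional. We do not compute the number of exceptions in (b). Nor do we claim that (c) is optimal: counting gives only a lower bound of order $x^{1/3}$.

\subsection{History}

\subsubsection{Three primes from a thin set}
Vinogradov \cite{Vin} proved that the primes represent all large odd integers, and Helfgott \cite{Hel} extended this to the full range. Wirsing \cite{Wir} showed by a random choice that $O((x\log x)^{1/3})$ primes up to $x$ suffice in Vinogradov's theorem; part (c) matches his bound. Basak, Bhat, Dong and Zaharescu \cite{BBDZ} used Helfgott's theorem to complete a sparse set of primes to one that works for all odd $n>5$. We treat small $n$ in the same way.

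\subsubsection{Sidon bases}
Erd\H{o}s, S\'ark\"ozy and S\'os \cite{ESS} asked whether a Sidon set of integers can represent all large integers. The analogous statement was proved with seven summands by Deshouillers and Plagne \cite{DP}, with five by Kiss \cite{Kis}, and with four by Kiss, Rozgonyi and S\'andor \cite{KRS}. Cilleruelo \cite{Cil2} reached three summands by allowing each sum of two elements to occur twice. Pilatte \cite{Pil} answered the question, using a deep equidistribution theorem of Sawin for function fields.

Pilatte's theorem is the closest earlier work. It is the case $E=\N$ of Corollary~\ref{cor:sets}, and we claim nothing new for that case. We know of no earlier result of this kind for the primes.

\subsubsection{Minimal bases}
Property (d) is the usual notion of minimality for asymptotic bases, applied to the odd integers. We obtain it by destroying all representations but one along a sparse sequence of integers, following the plan used by Erd\H{o}s and Nathanson \cite{EN} for two summands.

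\subsection{Main ideas}

\subsubsection{Discrete logarithms}
In a random set of Wirsing's density, an element of size $x$ lies on average in $\gg\log x$ non-trivial solutions of $a+b=c+d$. These are too many to remove by the usual deletion argument, so we impose algebraic structure.

Ruzsa \cite{Ruz2} derived the Sidon property from unique factorization by taking logarithms, and Cilleruelo \cite{Cil1} gave a version with discrete logarithms. Pilatte \cite{Pil} used logarithms of irreducible polynomials, together with an auxiliary finite set that detects the sizes of the summands. We borrow all of these ideas.

\subsubsection{Moving the Sidon set}
Sets built in this way have fewer than $x^{1/2}$ elements up to $x$, and we have no means of finding primes in a given one. Instead, we translate the set at random. A second-moment estimate shows that three independent translates contain many of the solutions of $x_1+x_2+x_3=n$ that we care about, except with probability $n^{-1/200}$. With $400$ independent triples of translates, this probability becomes $n^{-2}$, which is summable.

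\subsubsection{Keeping the translates apart}
A union of translates of Sidon sets need not be a Sidon set. We therefore require $\theta x$ modulo $1$ to record which translate $x$ belongs to, for boundedly many frequencies $\theta$ depending on the size of $x$. The frequencies are small, so they also rule out solutions of $a+b=c+d$ with terms of very different sizes. They are random, so these conditions do not correlate with $w$. This last fact follows from an $\ell_2$ bound in the circle method, and requires no knowledge of the exponential sums of $w$.

\subsection{Dependencies}
Section~\ref{sec:family} constructs a family of Sidon sets depending on frequencies and shifts. We average over the frequencies in \S\ref{sec:freq} and over the shifts in \S\ref{sec:shift}. The theorems of Vinogradov and Helfgott enter only in \S\ref{sec:concl}.

\section{Preliminaries}

\subsection{Notation}
We write $\N=\{1,2,\dots\}$ and $e(y)=e^{2\pi iy}$. The distance from $y$ to the nearest integer is $\|y\|$, and $|v|_2$ is the $\ell_2$ norm of $v$. Implied constants may depend on $w$, and on the objects fixed once and for all in \S\ref{sec:family}.

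We use the following remark more than once. In a Sidon set, two different three-element subsets with the same sum are disjoint. Indeed, removing a common element would leave two different pairs with the same sum.

\subsection{Results that we quote}

\subsubsection{Primes}
Each odd $n>5$ is a sum of three primes \cite{Hel}. For large odd $n$, the number of ordered triples of primes with sum $n$ is $\gg n^2/(\log n)^3$ \cite{Vin}.

\subsubsection{Weil's bounds}
An absolutely irreducible affine plane cubic over $\F_p$ has $p+O(\sqrt p)$ points over $\F_p$ \cite{Wei}.

There are $\asymp2^h/h$ irreducible polynomials of degree $h$ in $\F_2[t]$. If $\chi$ is a non-principal Dirichlet character modulo $G\in\F_2[t]$, then
\begin{equation}\label{eq:weil}
\sum_{\substack{f\text{ irreducible}\\ \deg f=h}}\chi(f)\ll\frac{\deg G}{h}\,2^{h/2},
\end{equation}
with an absolute constant. See \cite[Ch.~4]{Ros}.

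\subsubsection{Large deviations}
If $Y$ is a sum of independent indicator variables, then Chernoff's inequality gives
\begin{equation}\label{eq:chernoff}
\Pr(Y\le\tfrac12\E Y)\le\exp(-\E Y/8).
\end{equation}
If $Y$ is a function of at most $s$ independent variables, and changing one of them changes $Y$ by at most $1$, then, for $u\ge0$,
\begin{equation}\label{eq:mcd}
\Pr(Y\le\E Y-u)\le\exp(-2u^2/s).
\end{equation}
For both inequalities, see \cite{McD}.

\section{A family of Sidon sets}\label{sec:family}

We call the integers $1\le i\le1200$ \emph{classes}. They are grouped into the $400$ \emph{teams} $(1,2,3)$, $(4,5,6)$, \dots, $(1198,1199,1200)$.

\subsection{Tags}
\begin{lem}\label{lem:tags}
There are an integer $m$, a Sidon set $T\subset\Z/m\Z$ containing $0$, and disjoint sets $T_1,\dots,T_{1200}\subset T\setminus\{0\}$, such that $T_{i_1}+T_{i_2}+T_{i_3}=\Z/m\Z$ for every team $(i_1,i_2,i_3)$.
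\end{lem}

\begin{proof}
Let $p$ be a large prime. The group $\F_p\times\F_p^*$ is cyclic of order $m=p(p-1)$. Its subset $\{(x,x):x\in\F_p^*\}$ is a Sidon set, because the sum and the product of two field elements determine the pair. (This example is standard; see \cite{Ruz1}.) Let $T$ be the translate in which the point with $x=1$ becomes the identity.

The ordered representations of a given group element as a sum of three elements of $T$ correspond to the points of a cubic $xy(u-x-y)=v$ with $v\ne0$. This cubic contains no line over $\overline{\F_p}$. Indeed, on such a line the affine functions $x$, $y$ and $u-x-y$ would have a non-zero constant product, so all three would be constant. Hence the cubic is absolutely irreducible and has $p+O(\sqrt p)$ points.

At only $O(1)$ of these points are two of $x$, $y$, $u-x-y$ equal, or one of them equal to $1$. Thus each group element is the sum of at least $p/7$ three-element subsets of $T\setminus\{0\}$, and these subsets are disjoint.

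Assign the elements of $T\setminus\{0\}$ to classes independently and uniformly. A given team misses a given group element with probability at most $(1-1200^{-3})^{p/7}$. This is less than $1/(400m)$ when $p$ is large.
\end{proof}

Fix these objects. Choose smooth functions $\psi_i:\R/\Z\to[0,\infty)$ such that $\psi_i(y)>0$ exactly when $\|y-\tau/m\|<1/(5m)$ for some $\tau\in T_i$. Since $3/5>1/2$, the convolution of the three functions of a team is positive everywhere. After scaling, we may assume that
\begin{equation}\label{eq:psi}
\int_{\R/\Z}\psi_i\ge1\ \text{ for each class},\qquad
\psi_{i_1}*\psi_{i_2}*\psi_{i_3}\ge1\ \text{ for each team}.
\end{equation}

Let $B_j=\exp(1.01^j)$ for $j\ge0$. Every interval $[y,y^{1.01}]$ with $y\ge3$ contains some $B_j$. Given \emph{frequencies} $\theta_j\in[0,1/B_j]$, define
\[
J(x)=\{j:x^{1/3}\le B_j\le x^{0.9}\},\qquad
\Psi_i(x)=\prod_{j\in J(x)}\psi_i(\theta_jx).
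\]
The sets $J(x)$ have bounded size, so $\Psi_i(x)\ll1$.

If $\Psi_i(x)>0$ and $j\in J(x)$, there is a unique $\tau_j(x)\in\Z/m\Z$ with
\begin{equation}\label{eq:tag}
\|\theta_jx-\tau_j(x)/m\|<\frac1{5m},
\end{equation}
and it lies in $T_i$. This \emph{tag} determines $i$. For large $x$ the set $J(x)$ is non-empty, so $\Psi_i(x)>0$ for at most one class $i$.

\subsection{Logarithms}
Let $q_j$ be the $j$th prime, and let $P_j\in\F_2[t]$ be irreducible of degree $q_j$. Put
\[
G_k=P_1\cdots P_k,\qquad D_k=\deg G_k,\qquad M_k=\prod_{j\le k}(2^{q_j}-1).
\]
Then $2^{D_k}\ll M_k\le2^{D_k}$. Since $q_{k+1}=o(D_k)$, we also have $M_{k+1}=M_k^{1+o(1)}$.

The numbers $2^{q_j}-1$ are pairwise coprime. Choose for each $j$ an isomorphism $(\F_2[t]/P_j)^*\to\Z/(2^{q_j}-1)\Z$. By the Chinese remainder theorem, these give isomorphisms
\[
\lambda_k:(\F_2[t]/G_k)^*\to\Z/M_k\Z,
\]
with $\lambda_k(f)\equiv\lambda_l(f)\pmod{M_l}$ for $l\le k$.

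From now on $k\ge k_0$, where $k_0$ is a constant that we enlarge as needed. The integers $h_{k,i}=\lfloor0.34D_k\rfloor+i$ are then all different, and $q_k<h_{k,i}<D_k$. So $\lambda_k$ is defined and injective on the irreducible polynomials of degree $h_{k,i}$. Let $S_{k,i}\subset\Z/M_k\Z$ be their image. Non-trivial additive characters modulo $M_k$ correspond under $\lambda_k$ to non-principal Dirichlet characters modulo $G_k$. Hence, by \eqref{eq:weil},
\begin{equation}\label{eq:fourier}
|S_{k,i}|=M_k^{0.34+o(1)},\qquad
\max_{\xi\not\equiv0\bmod M_k}\Big|\sum_{s\in S_{k,i}}e(\xi s/M_k)\Big|\ll M_k^{0.17}.
\end{equation}

Call $s\in S_{k,i}$ \emph{isolated} if $s+y\notin S_{k,i}$ for all integers $y$ with $0<|y|\le M_k^{0.65}$. Let $S'_{k,i}$ be the set of isolated elements.

\begin{lem}\label{lem:isolated}
The isomorphisms can be chosen so that, for all large $k$ and all $i$,
\[
|S'_{k,i}|\ge(1-M_k^{-0.009})|S_{k,i}|.
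\]
\end{lem}

\begin{proof}
Multiply the chosen isomorphisms by independent uniformly random units. This multiplies $\lambda_k$ by a uniformly random unit $u$ modulo $M=M_k$.

Let $s\ne s'$ be elements of the original set $S_{k,i}$, and let $g=\gcd(s-s',M)$. Then $u(s-s')$ is uniformly distributed on a set of $\varphi(M/g)\ge\varphi(M)/g$ non-zero multiples of $g$. At most $2M^{0.65}/g$ of these have a representative in $[-M^{0.65},M^{0.65}]$. So the expected proportion of elements that are not isolated is at most
\[
2M^{0.65}|S_{k,i}|/\varphi(M)=M^{-0.01+o(1)}.
\]
Markov's inequality and the Borel--Cantelli lemma show that almost every choice works.
\end{proof}

Fix such a choice. Define the sets of integers
\[
I_k=(M_{k-1}+M_k^{0.65},\,M_k]\cap\Z,\qquad\cI=\bigcup_{k\ge k_0}I_k.
\]
We call $k$ the \emph{level} of any $x\in I_k$. At most $X^{0.65+o(1)}$ positive integers up to $X$ lie outside $\cI$.

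For each class $i$, take a \emph{shift} $\sigma_i\in\prod_{j\ge1}\Z/(2^{q_j}-1)\Z$. It determines a residue modulo every $M_k$, and these residues are compatible. For $x\in I_k$, put
\[
g_i(x)=\frac{M_k}{|S_{k,i}|}\,1_{S_{k,i}}(x-\sigma_i),\qquad
g_i'(x)=\frac{M_k}{|S_{k,i}|}\,1_{S'_{k,i}}(x-\sigma_i).
\]
Finally, let
\[
\cC=\{x\in\cI:\Psi_i(x)g_i'(x)>0\text{ for some }i\}.
\]

Each $x\in\cC$ has a unique class $i$ and a unique level $k$. It also has a \emph{label} $f_x$, the irreducible polynomial of degree $h_{k,i}$ for which
\begin{equation}\label{eq:label}
x\equiv\sigma_i+\lambda_k(f_x)\pmod{M_k}.
\end{equation}
We have $\deg f_x=(0.34+o(1))\log_2x$. The label determines $x$: its degree gives $k$ and $i$, and \eqref{eq:label} then gives $x\in(0,M_k]$.

\subsection{The Sidon property}
\begin{prop}\label{prop:sidon}
If $k_0$ is large enough, then $\cC$ has property \textup{(S)} for every choice of frequencies and shifts.
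\end{prop}

\begin{proof}
Suppose that \eqref{eq:S} has a solution with $A=\cC$. Since $c>a/2$, we have $c\in\cC$.

\emph{Step 1: $d>a^{0.65}$.}
Suppose not. Then $0<a-c=d-b\le a^{0.65}$. Choose $j$ with $a^{0.7}\le B_j\le a^{0.707}$, so that $j\in J(a)\cap J(c)$. By \eqref{eq:tag},
\[
\Big\|\frac{\tau_j(a)-\tau_j(c)}m\Big\|\le\frac2{5m}+a^{-0.05}<\frac1m.
\]
Thus $a$ and $c$ have the same tag, and hence the same class $i$. If $a\in I_k$, then $c\ge a-M_k^{0.65}>M_{k-1}$, so $c\in I_k$ too. Now $a-\sigma_i$ and $c-\sigma_i$ both lie in $S'_{k,i}$, which contradicts isolation.

So $d>a^{0.65}$. In particular, $d\in\cC$.

\emph{Step 2: $b>d^{0.88}$.}
Choose $j$ with $d^{0.89}\le B_j\le d^{0.9}$. By Step 1, $B_j\ge a^{1/3}$, so $j$ belongs to $J(a)$, $J(c)$ and $J(d)$. If $b\le d^{0.88}$, then $\theta_jb\le d^{-0.01}$, and so
\[
\Big\|\frac{\tau_j(a)-\tau_j(c)-\tau_j(d)}m\Big\|\le\frac3{5m}+d^{-0.01}<\frac1m.
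\]
This says that $\tau_j(a)+0=\tau_j(c)+\tau_j(d)$. That is impossible, because $T$ is a Sidon set containing $0$ and tags are non-zero.

So $b>d^{0.88}>a^{0.57}$. In particular, $b\in\cC$.

\emph{Step 3: the shifts cancel.}
Choose $j$ with $a^{0.4}\le B_j\le a^{0.404}$. It belongs to all four sets $J(a),J(b),J(c),J(d)$. The four errors in \eqref{eq:tag} add up to less than $1/m$, so
\[
\tau_j(a)+\tau_j(b)=\tau_j(c)+\tau_j(d).
\]
Since $T$ is a Sidon set, the classes of $a,b$ are those of $c,d$, in some order.

Let $l$ be the level of $b$, which is the lowest of the four levels. Reduce $a+b=c+d$ modulo $M_l$ and use \eqref{eq:label}. The shifts cancel, and we obtain
\begin{equation}\label{eq:cong}
f_af_b\equiv f_cf_d\pmod{G_l}.
\end{equation}

\emph{Step 4: unique factorization.}
By Step 1, each side of \eqref{eq:cong} has degree at most
\[
(0.34+o(1))\log_2(ad)\le(0.34+o(1))\Big(1+\frac1{0.65}\Big)\log_2d<0.87\log_2d.
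\]
By Step 2, $\deg G_l\ge\log_2M_l\ge\log_2b>0.88\log_2d$. Hence $f_af_b=f_cf_d$, and so $f_a$ equals $f_c$ or $f_d$. Since labels determine elements, $a$ equals $c$ or $d$. This is a contradiction.
\end{proof}

\section{Averaging over the frequencies}\label{sec:freq}

Let $w$ be as in Theorem~\ref{thm:general}. Given a large $n$, let $N$ be the power of $2$ with $N<n\le2N$. Let $w_N$ equal $w$ on $\cI\cap[N^{1-\kappa},2N]$ and $0$ elsewhere. Then
\[
w_N(x)\ll W:=N^{-2/3+2\kappa}.
\]
The triples with a term outside $\cI$ contribute at most $N^{1.65+o(1)}W^3=o(1)$ to $R(n)$. Therefore
\begin{equation}\label{eq:RN}
\sum_{x_1+x_2+x_3=n}w_N(x_1)w_N(x_2)w_N(x_3)\ge R(n)-o(1).
\end{equation}

\begin{prop}\label{prop:freq}
The frequencies can be chosen so that, for every team $(i_1,i_2,i_3)$,
\[
\sum_{x_1+x_2+x_3=n}\ \prod_{r=1}^3w_N(x_r)\Psi_{i_r}(x_r)\ge R(n)-o(1)\qquad(n\to\infty).
\]
\end{prop}

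\begin{proof}
Choose the $\theta_j\in[0,1/B_j]$ independently and uniformly. Fix $N$ and a team. The union $J$ of the sets $J(x)$ over $N^{1-\kappa}\le x\le2N$ has $O(1)$ elements, and this range of $x$ splits into $O(1)$ intervals on which $J(x)$ is constant. Split the sum accordingly.

Consider one of the resulting parts. In it, $w_N(x_r)$ is replaced by its restriction $v_r(x_r)$ to an interval on which $J(x)=J_r$. For $j\in J$, let $\psi_{r,j}=\psi_{i_r}$ if $j\in J_r$, and $\psi_{r,j}=1$ otherwise. Expanding these functions in Fourier series, we see that the part equals
\begin{equation}\label{eq:expand}
\sum_{(\xi_{r,j})}\ \prod_{r,j}\widehat{\psi_{r,j}}(\xi_{r,j})\sum_{x_1+x_2+x_3=n}\ \prod_{r=1}^3v_r(x_r)e(\alpha_rx_r),
\end{equation}
where the $\xi_{r,j}$ run over the integers and $\alpha_r=\sum_{j\in J}\xi_{r,j}\theta_j$.

The terms with $\xi_{1,j}=\xi_{2,j}=\xi_{3,j}$ for all $j$ add up to
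\[
\prod_{j\in J}(\psi_{1,j}*\psi_{2,j}*\psi_{3,j})(\theta_jn)\cdot\sum_{x_1+x_2+x_3=n}v_1(x_1)v_2(x_2)v_3(x_3).
\]
Each convolution is at least $1$ by \eqref{eq:psi}; if one of its factors is the constant $1$, it is just the product of the three integrals. By \eqref{eq:RN}, these terms contribute at least $R(n)-o(1)$ when summed over all the parts.

In any other term we have, say, $\xi=\xi_{1,j}-\xi_{2,j}\ne0$ for some $j$. Given the other frequencies, $\alpha_1-\alpha_2$ is uniform on a real interval of length $|\xi|/B_j$. Its distribution modulo $1$ therefore has density at most $B_j+1\ll N^{0.9}$.

Let $V_r(\gamma)=\sum_xv_r(x)e(\gamma x)$. The inner sum in \eqref{eq:expand} is
\[
\int_0^1V_1(\gamma+\alpha_1)V_2(\gamma+\alpha_2)V_3(\gamma+\alpha_3)e(-n\gamma)\,d\gamma.
\]
By Cauchy--Schwarz and Parseval, its absolute value is at most
\[
|v_3|_2\,H(\alpha_1-\alpha_2)^{1/2},\qquad\text{where }H(\alpha)=\int_0^1|V_1(\gamma+\alpha)|^2|V_2(\gamma)|^2\,d\gamma.
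\]
This bound does not depend on $n$. Since $\int_0^1H=|v_1|_2^2|v_2|_2^2$, its expectation is
\[
\ll N^{0.45}|v_1|_2|v_2|_2|v_3|_2\ll N^{0.45}(N^{1/2}W)^3=N^{-0.044}.
\]

The products of Fourier coefficients in \eqref{eq:expand} have absolute sum $O(1)$. Hence the other terms, over all parts and all teams, are bounded for all $n\in(N,2N]$ by a single random variable $\Delta_N\ge0$ with $\E\Delta_N\ll N^{-0.044}$. These expectations are summable over the powers of $2$, so $\Delta_N\to0$ almost surely.
\end{proof}

We fix such frequencies for the rest of the proof.

\section{Averaging over the shifts}\label{sec:shift}

Choose the shifts $\sigma_i$ independently, each with independent uniform coordinates. Each $\sigma_i$ is then uniform modulo every $M_k$, so $\E g_i(x)=1$ for $x\in\cI$.

\subsection{An $\ell_2$ bound}
\begin{lem}\label{lem:l2}
For every class $i$ and every function $v$ supported on $\cI\cap[1,X]$,
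\[
\E\Big|\sum_xv(x)(g_i(x)-1)\Big|^2\le X^{0.66+o(1)}|v|_2^2.
\]
\end{lem}

\begin{proof}
Only $O(\log X)$ levels occur, and each has $M_k\le X^{1+o(1)}$. By Cauchy--Schwarz, it suffices to treat a function supported on one $I_k$. Write $M=M_k$ and $S=S_{k,i}$. By Fourier inversion,
\[
g_i(x)-1=\sum_{\substack{\xi\bmod M\\ \xi\ne0}}\beta(\xi)\,e\Big(\frac{\xi(x-\sigma_i)}M\Big),\qquad
\beta(\xi)=\frac1{|S|}\sum_{s\in S}e\Big(-\frac{\xi s}M\Big).
\]
Here $|\beta(\xi)|^2\le M^{-0.34+o(1)}$ by \eqref{eq:fourier}. Orthogonality in $\sigma_i$ shows that the expectation equals
\[
\sum_{\xi\ne0}|\beta(\xi)|^2\Big|\sum_xv(x)e(\xi x/M)\Big|^2.
\]
The elements of $I_k$ are distinct modulo $M$, so Parseval's identity bounds this by $M^{-0.34+o(1)}\cdot M|v|_2^2$.
\end{proof}

\subsection{Representations}
For $x\in\cI$, put $\rho_i(x)=w(x)\Psi_i(x)g_i'(x)$ and $\rho(x)=\sum_i\rho_i(x)$. Extend these functions by zero outside $\cI$. They are supported on $\cC$. Also
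\[
\rho(x)\ll x^{-2/3+\kappa+0.66+o(1)},
\]
uniformly in the frequencies and shifts. The exponent is negative, so we may assume that $k_0$ was chosen large enough for $\rho\le1$ to hold everywhere.

\begin{prop}\label{prop:shift}
The shifts can be chosen so that both of the following hold.
\begin{enumerate}
\item[(i)] For every large $n$ with $R(n)\ge1$, some team $(i_1,i_2,i_3)$ satisfies
\[
\sum_{\substack{x_1+x_2+x_3=n\\ x_1,x_2,x_3\ge\sqrt n}}\rho_{i_1}(x_1)\rho_{i_2}(x_2)\rho_{i_3}(x_3)\ge\frac{R(n)}3.
\]
\item[(ii)] For every power of two $N\ge2$,
\[
\sum_{N<x\le2N}\rho(x)\ll\Phi_N+(\log N)^2,\qquad\text{where }\Phi_N=\sum_{N<x\le2N}w(x).
\]
\end{enumerate}
\end{prop}

\begin{proof}
We show that each statement holds almost surely.

(i) Fix a large $n$ with $R(n)\ge1$, and fix a team. For $\mathbf x=(x_1,x_2,x_3)\in\cI^3$, let
\[
v(\mathbf x)=1_{x_1+x_2+x_3=n}\prod_{r=1}^3w_N(x_r)\Psi_{i_r}(x_r).
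\]
By Proposition~\ref{prop:freq}, $\mu:=\sum_{\mathbf x}v(\mathbf x)\ge0.9R(n)$. Put
\[
Z=\sum_{\mathbf x}v(\mathbf x)\prod_rg_{i_r}(x_r),\qquad
Z'=\sum_{\mathbf x}v(\mathbf x)\prod_rg'_{i_r}(x_r).
\]
The sum in (i) is at least $Z'$.

For non-empty $U\subset\{1,2,3\}$, let $v_U$ be the function of $\mathbf x_U=(x_r)_{r\in U}$ obtained by summing $v$ over the other variables. Then
\[
Z-\mu=\sum_{U\ne\emptyset}\ \sum_{\mathbf x_U}v_U(\mathbf x_U)\prod_{r\in U}(g_{i_r}(x_r)-1).
\]
The three shifts are independent, so we may apply Lemma~\ref{lem:l2} in one variable after another. The term indexed by $U$ thus has mean square at most $n^{0.66|U|+o(1)}|v_U|_2^2$.

Now $|v_U|_2^2\le\mu\max v_U$. We have $\max v_U\ll W^3$ if $|U|\ge2$, since two summands determine the third, and $\max v_U\ll nW^3$ if $|U|=1$. As $W^3\ll n^{-1.994}$, this gives
\[
\E|Z-\mu|^2\le\mu\,n^{1.98+o(1)}W^3\le\mu\,n^{-0.014+o(1)}.
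\]

Next, Lemma~\ref{lem:isolated} gives $\E g_i'(x)\ge1-n^{-0.008}$ on the support of $w_N$. So the non-negative variable $Z-Z'$ has expectation at most $3n^{-0.008}\mu$. By the inequalities of Chebyshev and Markov,
\[
\Pr(Z'<\mu/2)\le\Pr(|Z-\mu|>\mu/4)+\Pr(Z-Z'>\mu/4)\le n^{-1/200}.
\]

Different teams use independent shifts. Hence all $400$ teams fail with probability at most $n^{-2}$. Since $\mu/2\ge R(n)/3$, the Borel--Cantelli lemma gives (i).

(ii) The sum is at most $\sum_i\sum_xw(x)\Psi_i(x)g_i(x)$, where $x$ runs over $\cI\cap(N,2N]$. This has expectation $O(\Phi_N)$. By Lemma~\ref{lem:l2}, its variance is
\[
\ll N^{0.66+o(1)}N^{-2/3+\kappa}\Phi_N\ll\Phi_N.
\]
It therefore exceeds its expectation by more than $\Phi_N^{1/2}\log N$ with probability $O((\log N)^{-2})$. This is summable over the powers of $2$, and (ii) follows.
\end{proof}

\section{Conclusion}\label{sec:concl}

\subsection{The general theorem}
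\begin{proof}[Proof of Theorem~\ref{thm:general}]
Fix shifts as in Proposition~\ref{prop:shift}. Put each $x$ into $A$ independently with probability $\rho(x)$. Then $A\subset\cC\cap\{w>0\}$, and $A$ has property (S) by Proposition~\ref{prop:sidon}.

The variable $|A\cap(N,2N]|$ has mean and variance $O(\Phi_N+(\log N)^2)$. As in the last proof, Chebyshev's inequality and the Borel--Cantelli lemma show that, almost surely, it is $O(\Phi_N+(\log N)^2)$ for all powers of two $N\ge2$. Summing over $N$ gives \eqref{eq:size}.

Let $n$ be large, with $R(n)\ge50\log n$. Take the team given by Proposition~\ref{prop:shift}(i), and consider the triples that contribute to its sum. Each has one term in each of three different classes, so they give distinct three-element subsets of $\cC\cap[\sqrt n,n]$. These subsets are pairwise disjoint, because $\cC$ is a Sidon set.

The number of them contained in $A$ is therefore a sum of independent indicator variables, with mean at least $R(n)/3$. By \eqref{eq:chernoff}, it is less than $R(n)/6$ with probability at most $\exp(-R(n)/24)\le n^{-2}$. Almost surely, this happens for only finitely many $n$.
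\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sets}]
Take $w(x)=x^{-2/3+\kappa}1_E(x)$. At most $3n^{2-\kappa}$ triples with sum $n$ have a term below $n^{1-\kappa}$. Hence, if $n$ is large and $E^3$ contains at least $n^{2-\kappa/2}$ triples with sum $n$, then
\[
R(n)\ge\tfrac12n^{2-\kappa/2}\,n^{-2+3\kappa}\ge50\log n.\qedhere
\]
\end{proof}

\subsection{Partitioning the primes}
\begin{proof}[Proof of Theorem~\ref{thm:partition}]
Suppose that finitely many disjoint Sidon sets of primes have been chosen. Let $E$ be the set of remaining primes, and let $p$ be its least element.

A Sidon set has $O(\sqrt n)$ elements up to $n$, so only $O(n^{3/2})$ triples with sum $n$ involve a prime already used. By Vinogradov's bound, $E^3$ contains $\gg n^2/(\log n)^3$ triples with sum $n$ for every large odd $n$.

Let $A\subset E$ be given by Corollary~\ref{cor:sets}. As the next set, take $\{p\}\cup\{a\in A:a>p^2\}$. It is a Sidon set by property (S), and it represents all large odd integers. Every prime is used at some stage.
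\end{proof}

\subsection{Proof of the main theorem}

\subsubsection{Parts \textup{(a)}, \textup{(b)} and \textup{(c)}}
Let $w(p)=Cp^{-2/3}(\log p)^{4/3}$ for primes $p$, and $w=0$ elsewhere. Chebyshev's bound for primes gives $\sum_{x\le2X}w(x)\ll_C(X\log X)^{1/3}$.

For large $n$ and $n^{1-\kappa}\le p\le n$, we have $w(p)\ge Cn^{-2/3}(\log n)^{4/3}$. Use Vinogradov's bound and discard the $O(n^{2-\kappa})$ triples with a term below $n^{1-\kappa}$. This gives $R(n)\gg C^3\log n$ for large odd $n$, with an absolute implied constant. Fix $C$ so that $R(n)\ge1200\log n$ for all large odd $n$.

Theorem~\ref{thm:general} now gives a set $A_0$ of primes that has property (S) and satisfies (c). It also gives an integer $n_0\ge7$ and, for every odd $n>n_0$, a family $\cR(n)$ of at least $200\log n$ disjoint three-element subsets of $A_0\cap[\sqrt n,n]$ with sum $n$. Put
\[
A_1=A_0\cup\{p\text{ prime}:p\le n_0\}.
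\]

By Helfgott's theorem, $A_1$ also represents the odd $n$ with $5<n\le n_0$. By property (S), the largest term in a non-trivial solution of $a+b=c+d$ in $A_1$ is at most $n_0^2$. Thus
\begin{equation}\label{eq:unique}
\text{each integer above $N_0:=2n_0^2$ is the sum of at most one pair from $A_1$.}
\end{equation}
Here pairs are unordered and may repeat an element. So $A_1$ satisfies (a), (b) and (c).

\subsubsection{Part \textup{(d)}}
We delete elements of $A_1$ in stages. This preserves (b) and (c), so we need only secure (d) while keeping (a). Taking $b=1$ and $d=a-c+1$ in \eqref{eq:S} shows that
\begin{equation}\label{eq:gaps}
a-c>\sqrt a-1\qquad\text{whenever $a>c$ are in $A_0$.}
\end{equation}

Run through a list in which every element of $A_1$ occurs infinitely often, skipping elements that have already been deleted. Suppose that stage $j\ge1$ is assigned the element $a$. Choose a very large $c\in A_0$, and put
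\[
N=N_j=\begin{cases}a+c+c&\text{if $a$ is odd},\\ 2+2+c&\text{if $a=2$}.\end{cases}
\]
Then $N$ is odd. We require in particular that $N^{1/6}>\max(N_{j-1},a)$. Stage $j$ will delete only elements of $(N_j^{1/3},N_j]$, so $c$ is still present, and later stages will not touch $[1,N^2]$.

Our aim at this stage is to destroy every representation of $N$ other than the one displayed. No other representation contains $c$. This follows from \eqref{eq:unique} if $a$ is odd, and is clear if $a=2$.

Call a number \emph{large} if it exceeds $N^{1/3}$. Suppose that one of the other representations contains only one large value. That value occurs once, twice or three times, so it lies within $2N^{1/3}$ of $N$, $N/2$ or $N/3$. By \eqref{eq:gaps}, there are at most three such values in total. Delete them.

Call the other representations \emph{free} if they contain at least two distinct large values. By \eqref{eq:unique}, free representations are pairwise disjoint. From each of them delete one large value, chosen uniformly and independently. Now the only representation of $N$ is the displayed one, which uses $a$.

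It remains to make these choices so that every odd $n>5$ with $n\ne N$ is still represented. We need only consider $N^{1/3}\le n\le N^2$. Smaller $n$ are unaffected, and for larger $n$ all members of $\cR(n)$ lie above $N$. For $n$ in this range, the members of $\cR(n)$ have all their elements at least $N^{1/6}>N_{j-1}$, so they have survived the earlier stages.

Let $r=|\cR(n)|$. At most three members of $\cR(n)$ contain one of the values that we deleted first.

At most one member shares two elements with a free representation. Indeed, in that case the remaining term $z$ of the member and the remaining term $z'$ of the representation satisfy $z-z'=n-N\ne0$. Two such members would give $z_1+z_2'=z_2+z_1'$ with $z_1\ne z_2$ and $z_1\ne z_1'$. Since $z_1>N_0$, this contradicts \eqref{eq:unique}.

Each of the other members, of which there are at least $r-4$, survives with probability at least $1/8$. The number of survivors depends on at most $3r$ of the random choices, and changing one choice changes it by at most $1$. By \eqref{eq:mcd}, the probability that there are no survivors is at most
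\[
\exp\Big(-\frac{(r-4)^2}{96r}\Big)\le e^{-r/100}\le n^{-2}.
\]
Since $\sum_{n\ge N^{1/3}}n^{-2}<1$, some choice works for all these $n$ at once. This completes stage $j$.

Let $A$ consist of the elements that are never deleted. Any bounded interval is altered at only finitely many stages, so $A$ satisfies (a). Each $a\in A$ is assigned to infinitely many stages $j$, and $A\setminus\{a\}$ represents none of the corresponding odd numbers $N_j$. This proves (d), and with it the main theorem. \qed

\appendix
\section{Checking small $n$}\label{sec:small}

\begin{prop}
No Sidon set of primes represents every odd integer from $7$ to $95$.
\end{prop}

\begin{proof}
Suppose that $A$ is such a set. Its positive differences are all distinct. The only representation of $7$ is $2+2+3$, so $2,3\in A$.

The representations of $11$ are $2+2+7$ and $3+3+5$. Since $7-5=5-3$, exactly one of $5$ and $7$ lies in $A$. If it is $7$, then $15$ must be represented as $2+2+11$, which is impossible because $11-7=7-3$. Hence $2,3,5\in A$.

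Each row of the table gives a set $Q$ and an odd number $n$ that $Q\cup\{2\}$ does not represent. It then lists all primes $p\le n-4$ outside $Q\cup\{2\}$ that can be added without repeating a difference. If $Q\subset A$, one of the listed primes must lie in $A$.
\[
\begin{array}{l|c|l}
Q&n&\text{primes that can be added}\\ \hline
3,5&17&11,\ 13\\
3,5,11&23&\text{none}\\
3,5,13&25&17,\ 19\\
3,5,13,19&33&\text{none}\\
3,5,13,17&41&37\\
3,5,13,17,37&49&43\\
3,5,13,17,37,43&75&59\\
3,5,13,17,37,43,59&95&\text{none}
\end{array}
\]
Every branch ends in a contradiction.
\end{proof}

\end{document}
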